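\documentclass[reqno]{amsart}
\usepackage{amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}

\begin{document}
\title[Localization down to the percolation threshold]{Strongly disordered networks are localized down to the percolation threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Laplacian of a strongly disordered network exhibits exponential and strong dynamical localization down to an energy given, to leading exponential order, by a percolation threshold, and that its localization length is exponentially large below that energy. The results are applied to random springs between Poisson points, to Mott variable range hopping, and to random conductances on the lattice.
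\end{abstract}
\maketitle

\section{Introduction}

This paper determines how far the regime of strong localization extends in a strongly disordered network. The basic example consists of unit masses at the points of a Poisson process of small intensity $\rho$ in $\RR^d$, $d\ge2$, joined by springs whose strength decays exponentially:
\[
(H\psi)(x)=\sum_{y\ne x}e^{-|x-y|}\bigl(\psi(x)-\psi(y)\bigr).
\]
This Euclidean random matrix \cite{mpz} is a standard model for vibrations and slow relaxation in glasses. With random energies attached to the points it becomes the Miller--Abrahams generator of hopping conduction \cite{ma}. Amir, Oreg and Imry \cite{aoi} described its modes by a renormalization in which clusters merge one after the other. Amir, Krich, Vitelli, Oreg and Imry \cite{akvoi} then predicted, from a percolation argument and from numerics, that for $d\ge3$ the modes are localized above an exponentially small critical frequency and extended below it.

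The link between such networks and percolation goes back to \cite{ahl}. For the conductivity it has been made rigorous in \cite{fss,fma,f}, but those results give no information on the spectral type. Localization is known for lattice wave equations at high frequencies and near band edges \cite{faris,fk,am}, and for Schr\"odinger operators with Poisson potentials \cite{ghk}. None of these theorems covers $H$, which has no random potential, has infinite range, and is random only through the positions of the points. We know of no earlier proof of localization for $H$ in dimension $d\ge2$ at any energy. We also know of no result, even on $\ZZ^d$, that follows localization down to the percolation scale.

To describe our results, measure distances in units of $\beta=\rho^{-1/d}$. Let $r_c$ be the critical connection distance for percolation on a Poisson process of intensity one. As the localization length in an energy region $J$ we take
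\[
\xi_1(J)=\EE\Big\{\sum_{x\in[-\frac12,\frac12)^d}\ \sum_y|x-y|\sup_{|\eta|\le\one_J}|\langle\delta_x,\eta(H)\delta_y\rangle|\Big\}.
\]
For every $r<r_c$ and all large $\beta$, we show that the spectrum in $(e^{-\beta r},\infty)$ is almost surely pure point, that the eigenfunctions decay exponentially, and that dynamical localization holds in expectation, uniformly in $\beta$. The constant $r_c$ is sharp:
\begin{align*}
\lim_{\beta\to\infty}\xi_1\bigl((e^{-\beta r},\infty)\bigr)&<\infty&&\text{for }r<r_c,\\
\liminf_{\beta\to\infty}\frac1\beta\log\xi_1\bigl((e^{-\beta r},\infty)\bigr)&\ge\frac{r-r_c}2&&\text{for }r>r_c.
\end{align*}
The first limit is computed in terms of the minimal spanning forest, and the corresponding limit for high moments diverges as $r\uparrow r_c$. This proves the localized half of the picture in \cite{akvoi} and locates its end to leading exponential order. Beyond the threshold we prove a lower bound on the localization length only. The existence of continuous spectrum there, expected for $d\ge3$, is not claimed.

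Section 2 lists the properties of the network that we use. Section 3 treats $r<r_c$ by multi-scale analysis \cite{fs}, in the variable energy form of \cite{vdk} and with sub-exponential probabilities as in \cite{gk}. The passage from a two-cube estimate to an expectation bound for all bounded functions of $H$ at once is due to Damanik and Stollmann \cite{ds}; our version is close to the one in \cite{gk}. We give all these arguments in full, since the interaction has infinite range and the constants must not depend on $\beta$. Section 4 treats $r>r_c$ by testing a plane wave along disjoint crossings of the percolation graph. In Section 5 we check the hypotheses for three models. There the Wegner estimate comes from dilating the whole configuration.

\section{The strong disorder scenario}

Let $d\ge2$. A {\em random network} consists of a random countable set $\cX$ of vertices. Each vertex has a position in $\RR^d$, denoted by the same letter as the vertex, and a {\em height} $s_x\ge0$. Each pair of distinct vertices has a {\em cost} $w(x,y)=w(y,x)\in(0,\infty]$ with
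\begin{equation}\label{cost}
w(x,y)\ge|x-y|+\max\{s_x,s_y\}.
\end{equation}
Heights are needed only for variable range hopping. In the basic example $s_x=0$ and $w(x,y)=|x-y|$.

The disorder parameter is $\beta\ge3$. We fix $\kappa\ge1$ and cutoffs $t_\beta\le\beta^\kappa$ with $t_\beta\to\infty$, and we let $X$ be the set of vertices of height at most $t_\beta$. Those located in $A\subset\RR^d$ form the set $X_A$. The operator of interest acts in $\ell^2(X)$ by
\[
(H\psi)(x)=\sum_{y\in X\setminus\{x\}}c_{xy}\bigl(\psi(x)-\psi(y)\bigr),\qquad c_{xy}=e^{-\beta w(x,y)}.
\]
A {\em cube} is a set $\Lambda=\Lambda_L(u)=u+[-L/2,L/2)^d$ with $u\in\ZZ^d$ and $L$ odd. The matrix $H_\Lambda$ is defined like $H$, with $X_\Lambda$ in place of $X$.

The first two conditions concern independence and the number of vertices.

\medskip\noindent
{\bf (IND)} The law of the network is $\ZZ^d$-invariant, and its restrictions to pairwise disjoint cubes are independent. Almost surely the finite costs are distinct. Each given real number is almost surely not a cost.

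\medskip\noindent
{\bf (DENS)} The number $N_t$ of vertices in $\Lambda_1(0)$ of height at most $t$ satisfies $\EE\{e^{N_t}\}\le\exp(C(1+t)^\kappa)$ for all $t\ge0$.

\medskip
Put $n_L=\beta^{\kappa^2+1}L^d$. By the inequalities of Jensen and Chebyshev we have, for large $\beta$,
\begin{equation}\label{count}
\EE\{\#X_{\Lambda_L(u)}\}\le n_L,\qquad \PP\{\#X_{\Lambda_L(u)}>n_L\}\le e^{-L^d}.
\end{equation}
Moreover $\|N_t\|_{L^p}\le C_p(1+t)^\kappa$ for every $p<\infty$. Hence the variables
\[
Z_u=1+\sum_{y\in\cX}e^{-(|y-u|+s_y)/2},\qquad u\in\ZZ^d,
\]
which do not involve $\beta$, have finite moments of all orders. By \eqref{cost},
\begin{equation}\label{cbound}
c_{xy}\le e^{-\beta|x-y|},\qquad c_{xy}\le e^{-2w(x,y)}\le e^{-2|x-y|-s_x-s_y}.
\end{equation}
In particular $\sum_yc_{xy}<\infty$ almost surely, and $H$ is a non-negative operator on the finitely supported functions. It is essentially self-adjoint there. Indeed, a non-zero real $\ell^2$-solution of $(H+1)\psi=0$ would, up to sign, have a positive maximum, and at that point $(H+1)\psi>0$. We write $H$ also for the closure and $P_J$ for its spectral projections.

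The next condition is a Wegner estimate on a logarithmic energy scale.

\medskip\noindent
{\bf (WEG)} For all $\beta\ge3$, $E>0$, $0<\eps\le1$ and all cubes $\Lambda$ of side $L$,
\[
\PP\{\sigma(H_\Lambda)\cap[Ee^{-\eps},Ee^{\eps}]\ne\emptyset\}\le C(\beta L)^\kappa\eps^{1/2}.
\]

Let $\cG_r$ be the graph on $\cX$ whose edges are the pairs of cost at most $r$. Denote by $C_r(x)$ the cluster of $x$ in $\cG_r$, and by $D_r(u)$ the largest Euclidean diameter of a cluster that meets $\Lambda_1(u)$. The last two conditions say that $\cG_r$ has a sharp transition at some $r_c\in(0,\infty)$.

\medskip\noindent
{\bf (SUB)} For $r<r_c$ there are $C,c>0$ with $\PP\{D_r(0)\ge R\}\le Ce^{-cR}$ for all $R$.

\medskip\noindent
{\bf (CROSS)} For $r>r_c$ there is $c>0$ such that the following holds with probability tending to one as $L\to\infty$. The cube $\Lambda_L(0)$ contains at least $cL^{d-1}$ self-avoiding paths of $\cG_r$. Along each of them the first coordinate has net increase at least $L/2$, and no vertex lies on more than $2d$ of them.

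\medskip
Localization will be measured by the following quantities.

\begin{definition}
For a Borel set $J\subset\RR$, vertices $x,y\in X$ and $p>0$, let
\[
Q_J(x,y)=\sup_{|\eta|\le\one_J}|\langle\delta_x,\eta(H)\delta_y\rangle|,\qquad
\xi_p(J)=\EE\Big\{\sum_{x\in X_{\Lambda_1(0)}}\sum_{y\in X}|x-y|^pQ_J(x,y)\Big\},
\]
where the supremum runs over Borel functions.
\end{definition}

Thus $J\mapsto Q_J(x,y)$ is the total variation of the spectral measure of $\delta_x$ and $\delta_y$, and
\begin{equation}\label{sandwich}
|\langle P_J\delta_x,P_J\delta_y\rangle|\le Q_J(x,y)\le\|P_J\delta_x\|\,\|P_J\delta_y\|.
\end{equation}

\section{Subcritical percolation implies strong dynamical localization}

\begin{theorem}\label{tloc}
Assume {\rm (IND), (DENS), (WEG)} and {\rm (SUB)}. Let $0<r<r_c$ and $0<\nu<1$. There are $\beta_0,C,c>0$ such that the following holds for all $\beta\ge\beta_0$, with $I=(e^{-\beta r},\infty)$.
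\begin{itemize}
\item[{\rm (i)}] For all $u,v\in\ZZ^d$,
\[
\EE\Big\{\sum_{x\in X_{\Lambda_1(u)}}\ \sum_{y\in X_{\Lambda_1(v)}}Q_I(x,y)\Big\}\le Ce^{-|u-v|^\nu}.
\]
\item[{\rm (ii)}] Almost surely, $H$ has pure point spectrum in $I$, and every eigenfunction $\psi$ with eigenvalue in $I$ satisfies $|\psi(x)|\le C_\psi e^{-c\beta|x|}$.
\end{itemize}
\end{theorem}

The idea is as follows. The energies in question can be exponentially small compared with the largest conductances, so the usual Combes--Thomas bound \cite{ct} gives almost no decay. Choose $r'\in(r,r_c)$, however, and use a weight that is constant on the clusters of $\cG_{r'}$. Such a weight commutes with all the strong bonds. The remaining bonds are exponentially weak compared with $E$, and by (WEG) they are weak even compared with the typical distance from $E$ to the spectrum of a cube. By (SUB) the weight can still grow linearly. This starts an induction at a scale that does not depend on $\beta$.

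Steps 1 to 4 set up and run the induction. Steps 5 and 6 draw the conclusions.

\begin{proof}[{\bf Proof}]
{\bf Step 1.} {\it Parameters.} Put $\zeta=\sqrt\nu$. Choose $\zeta<\zeta_1<\zeta_2<\zeta_3<1$, then $\alpha\in(1,1/\zeta_3)$, and then $\theta<1$ so close to $1$ that
\begin{equation}\label{exps}
\theta>\alpha\zeta_3,\qquad \alpha\theta>1+(\alpha-1)\zeta_1.
\end{equation}
Fix $r<r''<r'<r_c$ and $\mu\in(0,1)$ with $(1-\mu)r'>r''$. We shall take an odd $L_0$ that is large in terms of these numbers, and afterwards $\beta_0$ large in terms of $L_0$. Let $L_{j+1}$ be the least odd integer that is at least $L_j^\alpha$, and put
\[
\gamma=\beta L_0^{-\zeta_2},\qquad m_0=1,\qquad m_{j+1}=m_j-7L_j^{\theta-1}.
\]
With this order of choices we have $m_j\ge\frac12$ for all $j$, and
\begin{equation}\label{gamma}
4\le\gamma\le\beta/2,\qquad \beta r'\le\tfrac12\gamma L^{\zeta_3}\quad\text{for }L\ge L_0.
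\end{equation}
We write $\poly$ for a quantity bounded by a fixed power of $\beta L$. Since $\gamma$ is proportional to $\beta$, each of the finitely many such quantities below satisfies
\begin{equation}\label{poly}
\poly\le\exp(\gamma L^\zeta/100)\qquad\text{for all }L\ge L_0,\ \beta\ge\beta_0.
\end{equation}

Call a cube $\Lambda$ of side $L=L_j$ {\em $E$-good} if $\#X_\Lambda\le n_L$, $E\notin\sigma(H_\Lambda)$, and $G_\Lambda=(H_\Lambda-E)^{-1}$ satisfies
\[
|G_\Lambda(x,y)|\le\exp\bigl(\gamma L^\theta-\gamma m_j|x-y|\bigr)\qquad\text{for all }x,y\in X_\Lambda.
\]
Otherwise call it {\em $E$-bad}. We shall prove the following statement for every $j$.

\medskip\noindent
{\bf\boldmath $T(j)$} For any two disjoint cubes of side $L_j$,
\[
\PP\{\text{for some }E\in I\text{ both cubes are }E\text{-bad}\}\le\exp(-L_j^\zeta).
\]

\step{2} {\it Two basic estimates.} Let $\Lambda,\Lambda'$ be disjoint cubes of side $L$, and let $0<\delta\le e^{-\beta r}/4$. Then
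\begin{equation}\label{res}
\PP\{\text{some }E\in I\text{ lies within }\delta\text{ of both }\sigma(H_\Lambda)\text{ and }\sigma(H_{\Lambda'})\}\le\poly\cdot(\delta e^{\beta r})^{1/2}.
\end{equation}
Indeed, on this event the two matrices have positive eigenvalues $\lambda,\lambda'$ with $|\log(\lambda/\lambda')|\le4\delta e^{\beta r}$. Condition on the network in $\Lambda'$, apply (WEG) to each positive eigenvalue of $H_{\Lambda'}$, and use \eqref{count}.

Next let $U$ be an $E$-good cube of side $L_j$ contained in $\Lambda$, where $\Lambda$ is a cube or $\RR^d$. Suppose that $\psi$ is bounded and $(H_\Lambda-E)\psi=0$ on $X_U$. For $x'\in X_U$,
\[
(H_U-E)\psi(x')=-\sum_{z\in X_{\Lambda\setminus U}}c_{x'z}\bigl(\psi(x')-\psi(z)\bigr).
\]
Applying $G_U$, we obtain for $x\in X_U$
\begin{equation}\label{local}
|\psi(x)|\le\sum_{x'\in X_U}\ \sum_{z\in X_{\Lambda\setminus U}}e^{\gamma L_j^\theta-\gamma m_j(|x-x'|+|x'-z|)}\bigl(|\psi(x')|+|\psi(z)|\bigr).
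\end{equation}

\step{3} {\it $T(0)$ holds.} Let $L=L_0$, $D=L^{\zeta_1}$ and $\delta=e^{-\beta r''}$.

\smallskip\noindent
{\bf Claim.} Let $\Lambda$ have side $L$. If $\#X_\Lambda\le n_L$, all clusters of $\cG_{r'}$ meeting $\Lambda$ have diameter at most $D$, and $\dist(E,\sigma(H_\Lambda))>\delta$, then $\Lambda$ is $E$-good.

\smallskip\noindent
{\it Proof.} Give a pair $\{x,x'\}\subset X_\Lambda$ length $0$ if $w(x,x')\le r'$, and length $\max\{r',|x-x'|\}$ otherwise. This length never exceeds $w(x,x')$. Fix $y\in X_\Lambda$ and let $\phi(x)$ be the least total length of a chain from $y$ to $x$ in $X_\Lambda$. A minimizing chain has at most $\phi(x)/r'$ steps of positive length, and between them it stays in one cluster. Hence
\[
|x-y|\le D+(1+D/r')\phi(x).
\]
Since $\zeta_1<\zeta_2$, this gives $\beta\mu\phi(x)\ge\gamma(|x-y|-D)$ for large $L_0$.

Consider the matrix $e^{\beta\mu\phi}H_\Lambda e^{-\beta\mu\phi}-H_\Lambda$. Its entries vanish on the diagonal and on pairs of cost at most $r'$. The others are bounded by $e^{-\beta(1-\mu)w(x,x')}\le e^{-\beta(1-\mu)r'}$. Its norm is therefore at most $n_Le^{-\beta(1-\mu)r'}$, which is at most $\delta/2$ for large $\beta$. A Neumann series gives
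\[
|G_\Lambda(x,y)|\le2\delta^{-1}e^{-\beta\mu\phi(x)}\le2e^{\beta r''+\gamma D-\gamma|x-y|}.
\]
By \eqref{gamma}, the claim follows.

\smallskip
By \eqref{count}, (SUB) and \eqref{res}, the probability in $T(0)$ is at most
\[
2e^{-L^d}+CL^de^{-cL^{\zeta_1}}+\poly\cdot e^{-\beta(r''-r)/2}.
\]
This is at most $e^{-L^\zeta}$ if first $L_0$ and then $\beta$ are large.

\step{4} {\it $T(j)$ implies $T(j+1)$.} Write $\ell=L_j$, $L=L_{j+1}$, $\eps=\ell^{\theta-1}$ and $K=\lceil\ell^{(\alpha-1)\zeta_1}\rceil$.

\smallskip\noindent
{\bf Claim.} Let $\Lambda$ have side $L$. If $\#X_\Lambda\le n_L$, $\dist(E,\sigma(H_\Lambda))>\exp(-\gamma L^{\zeta_3})$, and $\Lambda$ does not contain $2K$ pairwise disjoint $E$-bad cubes of side $\ell$, then $\Lambda$ is $E$-good.

\smallskip\noindent
{\it Proof.} For $x\in X_\Lambda$ choose a cube $U(x)\subset\Lambda$ of side $\ell$ with $\dist(x,\Lambda\setminus U(x))\ge\ell/3$. Fix $y\in X_\Lambda$ and put $\psi=G_\Lambda\delta_y$. Let $B$ be the set of those $x$ for which $U(x)$ is $E$-bad or contains $y$. Every bad cube meets a member of a maximal disjoint family of bad cubes. Hence the closed $\ell$-neighborhood of $B$ in $\RR^d$ is covered by $2K$ balls of radius $3d\ell$, and the set
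\[
S=\{|z-y|:z\in\RR^d,\ \dist(z,B)\le\ell\}
\]
has Lebesgue measure at most $12dK\ell$. Define
\[
\phi(x)=m_{j+1}\,\mathrm{Leb}\bigl([0,|x-y|]\setminus S\bigr),\qquad \chi(x)=\eps\min\{\dist(x,B),\ell\}.
\]
The function $\phi$ vanishes at $y$ and is constant on every ball of radius $\ell$ centered in $B$. The function $\phi+\chi$ has Lipschitz constant at most $m_j-6\eps$. Put $\Psi=e^{\gamma\phi}\psi$ and $M=\max|\Psi|$.

For $x\notin B$ we apply \eqref{local} in $U(x)$. In every term $|x-x'|+|x'-z|\ge\ell/3$, so that
\[
e^{\gamma\chi(x)}|\Psi(x)|\le2n_L^2\,e^{\gamma\ell^\theta-2\gamma\eps\ell}\max\bigl(e^{\gamma\chi}|\Psi|\bigr)\le\tfrac12\max\bigl(e^{\gamma\chi}|\Psi|\bigr).
\]
The maximum is thus attained in $B$, where $\chi=0$. Therefore
\begin{equation}\label{away}
|\Psi(x)|\le e^{-\gamma\chi(x)}M\qquad\text{for all }x\in X_\Lambda.
\end{equation}
On the other hand,
\[
(H_\Lambda-E)\Psi(x)=\delta_y(x)+\sum_{x'}c_{xx'}\bigl(e^{\gamma(\phi(x)-\phi(x'))}-1\bigr)\Psi(x').
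\]
A term of the sum vanishes unless $\dist(x',B)+|x-x'|>\ell$. In that case \eqref{away} and \eqref{gamma} bound it by
\[
e^{-(\beta-\gamma)|x-x'|-\gamma\chi(x')}M\le e^{-\gamma\eps\ell}M=e^{-\gamma\ell^\theta}M.
\]
It follows that
\[
M\le\|\Psi\|_2\le e^{\gamma L^{\zeta_3}}\bigl(1+n_L^2e^{-\gamma\ell^\theta}M\bigr).
\]
By \eqref{exps} we have $L^{\zeta_3}\le\ell^\theta/2$, so \eqref{poly} gives $M\le2e^{\gamma L^{\zeta_3}}$. Consequently
\[
|G_\Lambda(x,y)|\le2\exp\bigl(\gamma L^{\zeta_3}+12d\gamma K\ell-\gamma m_{j+1}|x-y|\bigr).
\]
Again by \eqref{exps}, both $L^{\zeta_3}$ and $K\ell$ are $o(L^\theta)$. The claim follows.

\smallskip
There are at most $L^d$ cubes of side $\ell$ in $\Lambda$. If $2K$ disjoint ones are $E$-bad for some $E\in I$, we group them into $K$ pairs and apply (IND) and $T(j)$. Together with \eqref{count}, \eqref{res} and \eqref{gamma}, this bounds the probability in $T(j+1)$ by
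\[
2\bigl(L^{2d}e^{-\ell^\zeta}\bigr)^K+2e^{-L^d}+\poly\cdot e^{-\gamma L^{\zeta_3}/4}.
\]
As $\zeta+(\alpha-1)\zeta_1>\alpha\zeta$, the sum is at most $e^{-L^\zeta}$.

\step{5} {\it Proof of {\rm (i)}.} We begin with a bound that holds for every configuration and is uniform in $\beta$. The spectral theorem gives
\[
\|P_I\delta_x\|^2\le\min\Big\{1,\ e^{\beta r}\sum_yc_{xy}\Big\}.
\]
If $s_x\ge4r$, then $e^{\beta r}c_{xy}\le e^{-2w(x,y)}$, because $\beta\ge3$. By \eqref{cbound}, $\|P_I\delta_x\|^2\le Ce^{-s_x}Z_u$ for all $x\in X_{\Lambda_1(u)}$. Hence, for $x\in X_{\Lambda_1(u)}$ and $y\in X_{\Lambda_1(v)}$,
\begin{equation}\label{apriori}
Q_I(x,y)\le Ce^{-(s_x+s_y)/2}Z_uZ_v.
\end{equation}
The sum in (i) is therefore at most $CZ_u^2Z_v^2$. This settles the case $|u-v|_\infty<L_0$.

Otherwise choose $j$ with $L_j\le|u-v|_\infty<L_{j+1}$ and write $L=L_j$. Let $F$ be the event that for every $E\in I$ one of the cubes $\Lambda_L(u)$, $\Lambda_L(v)$ is $E$-good. By $T(j)$ and the Cauchy--Schwarz inequality, the complement of $F$ contributes at most $Ce^{-L^\zeta/2}$ to the expectation.

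On $F$, take a cube $\Lambda$ containing both cubes, and an orthonormal eigenbasis $(\psi_n)$ of $H_\Lambda$ with eigenvalues $E_n$. If $\Lambda_L(u)$ is $E_n$-good, we estimate $\psi_n(x)$ by \eqref{local}. For the remaining $E_n\in I$ we estimate $\psi_n(y)$ in the same way. Since $\sum_n|\psi_n(z)\psi_n(z')|\le1$ for all $z,z'$, we get
\begin{align*}
\sum_{E_n\in I}|\psi_n(x)\psi_n(y)|&\le2n_Le^{\gamma L^\theta}\Big(\sum_{z\notin\Lambda_L(u)}e^{-\gamma|x-z|/2}+\sum_{z\notin\Lambda_L(v)}e^{-\gamma|y-z|/2}\Big)\\
&\le2n_Le^{-\gamma L/20}\sum_{z\in X}\bigl(e^{-|x-z|}+e^{-|y-z|}\bigr).
\end{align*}
As $\Lambda\uparrow\RR^d$, the operators $H_\Lambda\oplus0$ converge to $H$ on a core, hence in the strong resolvent sense. The spectral measures converge weakly, and their total variation on the open set $I$ is lower semicontinuous. So the last bound also holds for $Q_I(x,y)$, and $F$ contributes at most $\poly\cdot e^{-\gamma L/20}$.

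By \eqref{poly}, the expectation in (i) is at most $Ce^{-L^\zeta/2}$, with $C$ independent of $\beta$. Since $L\ge c|u-v|^{1/\alpha}$ and $\zeta/\alpha>\zeta^2=\nu$, assertion (i) follows.

\step{6} {\it Proof of {\rm (ii)}.} By (i), almost surely $\sum_yQ_I(x,y)^2<\infty$ for all $x$. The orbits $\{e^{-itH}P_I\delta_x:t\in\RR\}$ are then precompact, and the RAGE theorem shows that the spectrum in $I$ is pure point.

By the Borel--Cantelli lemma, two further properties hold almost surely. First, $\#X_{\Lambda_1(v)}=O(1+|v|)$. Second, for all large $j$ and all $E\in I$, no two disjoint cubes of side $L_j$ with centers of norm at most $L_{j+2}$ are both $E$-bad.

Let $H\psi=E\psi$ with $E\in I$ and $\|\psi\|=1$. Suppose that $j$ is large, $|v|\le L_{j+2}$ and $\Lambda_{L_j}(v)$ is $E$-good. Then \eqref{local} gives
\begin{equation}\label{sub}
|\psi(x)|\le e^{-\gamma L_j/20}\sup_{z\in X}e^{-\gamma|x-z|/4}|\psi(z)|\qquad\text{for }x\in X_{\Lambda_1(v)}.
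\end{equation}
Choose $v_0$ such that $\psi$ does not vanish identically on $X_{\Lambda_1(v_0)}$. By \eqref{sub}, $\Lambda_{L_j}(v_0)$ is $E$-bad for all large $j$. Hence \eqref{sub} holds at every vertex of the annulus
\[
A_j=\{x:3dL_j\le|x|\le L_{j+2}/2\}.
\]
Consider the bounded function $\exp(\gamma\dist(x,A_j^c)/4)|\psi(x)|$. On $A_j$ it is at most half its supremum, and outside $A_j$ it is at most $1$. So it is at most $1$ everywhere. For $6dL_j\le|x|\le6dL_{j+1}$ this yields $|\psi(x)|\le e^{-\gamma|x|/8}$, which proves (ii) with $c=L_0^{-\zeta_2}/8$.
\end{proof}

The norm of a matrix is at most the sum of the moduli of its entries. Part (i) therefore has the following consequence. It applies in particular to the propagators $\cos(t\sqrt H)P_I$ and $e^{-itH}P_I$, uniformly in $t$.

\begin{corollary}\label{cdyn}
In the situation of Theorem {\rm\ref{tloc}}, for every $p>0$ and every compact $K\subset\RR^d$,
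\[
\sup_{\beta\ge\beta_0}\EE\Big\{\sup_{|\eta|\le\one_I}\bigl\||x|^p\eta(H)\one_K\bigr\|\Big\}<\infty.
\]
\end{corollary}

The uniformity in $\beta$ allows us to identify the limit of strong disorder. Call a pair $e$ a {\em merging edge} if $w(e)<r_c$ and its endpoints lie in different clusters $A,B$ of the graph formed by the pairs of cost less than $w(e)$. These are the subcritical edges of the minimal spanning forest. Put
\[
h_e=\Big(\frac{|A||B|}{|A|+|B|}\Big)^{1/2}\Big(\frac{\one_A}{|A|}-\frac{\one_B}{|B|}\Big),\qquad
q_r(x,y)=\sum_{\substack{e\text{ merging}\\ w(e)\le r}}|h_e(x)h_e(y)|.
\]
The unit vector $h_e$ describes two rigid clusters swinging against each other, as in the renormalization of \cite{aoi}. For $x\in A$ we have $h_e(x)h_e=\one_A/|A|-\one_{A\cup B}/|A\cup B|$. Summing over the merging edges of cost at most $r<r_c$ gives
\[
\sum_eh_e(x)h_e=\delta_x-\frac{\one_{C_r(x)}}{|C_r(x)|}.
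\]
Together with the Cauchy--Schwarz inequality, this shows that
\begin{equation}\label{qr}
\frac{\one_{C_r(x)}(y)}{|C_r(x)|}\le q_r(x,y)\le\one_{C_r(x)}(y)\qquad\text{for }y\ne x.
\end{equation}

\begin{corollary}\label{clim}
Assume {\rm (IND), (DENS), (WEG)} and {\rm (SUB)}. For $0<r<r_c$ and $p>0$,
\[
\lim_{\beta\to\infty}\xi_p\bigl((e^{-\beta r},\infty)\bigr)=\Xi_p(r):=\EE\Big\{\sum_{x\in\cX\cap\Lambda_1(0)}\ \sum_{y\in\cX}|x-y|^pq_r(x,y)\Big\}<\infty.
\]
\end{corollary}

\begin{proof}[{\bf Proof}]
Regard all the operators as acting in subspaces of $\ell^2(\cX)$. Fix $a\in[0,r_c)$. Almost surely $a$ is not a cost and each cluster $A=C_a(x)$ is finite. By \eqref{cbound} and dominated convergence,
\[
\|P_{(e^{-\beta a},\infty)}\one_A\|^2\le e^{\beta a}\langle\one_A,H\one_A\rangle\le\sum_{y\in A,\,z\notin A}e^{-\beta(w(y,z)-a)}\to0.
\]
If $\{y,z\}$ is an edge of $\cG_a$, the inequality $c_{yz}|\psi(y)-\psi(z)|^2\le\langle\psi,H\psi\rangle$ gives
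\[
\|P_{[0,e^{-\beta a}]}(\delta_y-\delta_z)\|^2\le e^{-\beta(a-w(y,z))}\to0.
\]
These differences span the functions of mean zero on $A$. Therefore
\begin{equation}\label{proj}
P_{(e^{-\beta a},\infty)}\delta_x\to\delta_x-\frac{\one_{C_a(x)}}{|C_a(x)|}\qquad\text{in norm}.
\end{equation}
Almost surely this holds for all $x$, for all rational $a\in[0,r)$ and for $a=r$.

Given $x$ and $y$, only finitely many merging edges of cost at most $r$ change the cluster of $x$ or that of $y$. Separate their costs by such levels $0=a_0<\dots<a_n=r$, and put $J_i=(e^{-\beta a_i},e^{-\beta a_{i-1}}]$. If one of these edges $e$ has its cost in $(a_{i-1},a_i)$, then \eqref{proj} gives $P_{J_i}\delta_x\to h_e(x)h_e$ and $P_{J_i}\delta_y\to h_e(y)h_e$. If none has, both limits are zero, and the same is true for the interval $(1,\infty)$. By \eqref{sandwich} and additivity in the energy set, $Q_I(x,y)\to q_r(x,y)$.

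By \eqref{apriori} we may take expectations for each pair of unit cubes. By Theorem \ref{tloc}(i) we may then sum over the cubes.
\end{proof}

Note that \eqref{proj} gives $\|P_I\delta_x\|^2\to1-1/|C_r(x)|$. So the density of the localized states does not tend to zero with increasing disorder.

\section{Supercritical percolation implies a large localization length}

Beyond $r_c$ the uniform bounds of Section 3 fail in every window of the logarithmic energy scale.

\begin{theorem}\label{tlow}
Assume {\rm (IND), (DENS), (SUB)} and {\rm (CROSS)}. Let $0<r_-<r_c<r_+$. There are $c,k_0,\beta_1>0$ such that for all $\beta\ge\beta_1$ and $0<k\le k_0$,
\[
\xi_1\bigl([k^2e^{-\beta r_+},\,k^2e^{-\beta r_-}]\bigr)\ge c/k.
\]
\end{theorem}

The proof follows a plane wave of wave number $k$. It has little weight above the window, because it can be flattened on subcritical clusters. Its part below the window is almost constant along supercritical crossings, and so cannot account for its oscillation. A definite part must therefore lie in the window. But states of positive energy are orthogonal to the constants, so they can only notice the wave if they extend over a wavelength.

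\begin{proof}[{\bf Proof}]
Let $J=[E_-,E_+]$ be the window and $\xi=\xi_1(J)$. We may assume $\xi<\infty$. Write $P_-$ and $P_+$ for the spectral projections below and above $J$, and fix $r_-<a<r_c<b<r_+$. Take $\beta$ so large that $t_\beta\ge b$; then all endpoints of edges of $\cG_b$ belong to $X$. Let $\Lambda=\Lambda_L(0)$ and
\[
f(x)=\one_\Lambda(x)e^{ikx^{(1)}},
\]
where $x^{(1)}$ is the first coordinate. Constants $C$ will not depend on $\beta$, $k$ or $L$. The symbol $o(\cdot)$ refers to $L\to\infty$ with $\beta$ and $k$ fixed.

\step{1} {\it The part above the window.} By \eqref{cbound},
\begin{equation}\label{bdry}
\EE\{\langle\one_\Lambda,H\one_\Lambda\rangle\}\le C\sum_{u\in\Lambda\cap\ZZ^d}e^{-\dist(u,\Lambda^c)}\EE\{Z_u^2\}\le CL^{d-1}.
\end{equation}
For every cluster of $\cG_a$ that meets $X_\Lambda$, replace $f$ on the intersection by one of its values there. Call the result $\tilde f$. For $x\in X_{\Lambda_1(u)}$ we have $|f(x)-\tilde f(x)|\le kD_a(u)$, and the difference vanishes if $s_x>a$. By (SUB) and the moment bounds on $Z_u$,
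\[
\EE\{\|f-\tilde f\|^2\}\le Ck^2L^d.
\]
Let $x\in X_{\Lambda_1(u)}$ and $y\in X_{\Lambda_1(v)}$ lie in $\Lambda$, with $\tilde f(x)\ne\tilde f(y)$. Then $w(x,y)>a$, so
\[
c_{xy}|\tilde f(x)-\tilde f(y)|^2\le e^{-(\beta-2)a}e^{-2|x-y|-s_x-s_y}k^2\bigl(D_a(u)+D_a(v)+|x-y|\bigr)^2.
\]
Summing, and using \eqref{bdry} for the pairs that leave $\Lambda$, we find
\[
\EE\{\langle\tilde f,H\tilde f\rangle\}\le Ck^2e^{-\beta a}L^d+CL^{d-1}.
\]
Since $\|P_+f\|^2\le2\|f-\tilde f\|^2+2E_+^{-1}\langle\tilde f,H\tilde f\rangle$, it follows that
\begin{equation}\label{high}
\EE\{\|P_+f\|^2\}\le C\bigl(k^2+e^{-\beta(a-r_-)}\bigr)L^d+o(L^d).
\end{equation}

\step{2} {\it The part in the window.} For $x\in X_\Lambda$,
\[
(P_Jf)(x)=\sum_{y\in X_\Lambda}\langle\delta_x,P_J\delta_y\rangle\bigl(f(y)-f(x)\bigr)+f(x)(P_J\one_\Lambda)(x).
\]
The sum is bounded by $k\sum_y|x-y|Q_J(x,y)$. For the last term we use $\|P_J\one_\Lambda\|^2\le E_-^{-1}\langle\one_\Lambda,H\one_\Lambda\rangle$, together with \eqref{bdry}, \eqref{count} and the Cauchy--Schwarz inequality. By stationarity,
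\begin{equation}\label{mid}
\EE\Big\{\sum_{x\in X_\Lambda}|(P_Jf)(x)|\Big\}\le k\xi L^d+o(L^d).
\end{equation}

\step{3} {\it A test functional.} By Markov's inequality and (CROSS), for every large $L$ there is a configuration with all of the following properties:
\begin{itemize}
\item the random variables in \eqref{high} and \eqref{mid} are at most ten times the stated bounds;
\item $\|f\|^2=\#X_\Lambda\le10n_L$, and at most $CL^d$ vertices in $\Lambda$ have height at most $b$;
\item there are $\lceil cL^{d-1}\rceil$ paths in $\cG_b$ as described in (CROSS).
\end{itemize}
Fix such a configuration and such paths. Together the paths have at most $CL^d$ steps, each of Euclidean length at most $b$. Summing over all steps $x\to x'$ of all paths, put
\[
\Phi(\psi)=\sum_{x\to x'}\overline{f(x)}\bigl(\psi(x')-\psi(x)\bigr).
\]
Let $\Delta$ denote the increment of the first coordinate in a step. Then
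\begin{equation}\label{signal}
\operatorname{Im}\Phi(f)=\sum_{x\to x'}\sin(k\Delta)\ge\tfrac12ckL^d-Ck^3L^d\ge\tfrac14ckL^d,
\end{equation}
provided that $k_0$ is small.

We have two upper bounds for $\Phi$. Every step has conductance at least $e^{-\beta b}$, and no edge is used more than $2d$ times. Hence
\begin{equation}\label{phi1}
|\Phi(\psi)|\le CL^{d/2}e^{\beta b/2}\langle\psi,H\psi\rangle^{1/2}.
\end{equation}
Alternatively we may sum by parts along each path. If $V$ is the set of vertices on the paths, this gives
\begin{equation}\label{phi2}
|\Phi(\psi)|\le Ck\sum_{x\in V}|\psi(x)|+CL^{(d-1)/2}\|\psi\|,
\end{equation}
where the second term comes from the endpoints.

\step{4} {\it End of the proof.} Apply \eqref{phi1} to $P_-f$, and \eqref{phi2} to $P_+f$ and $P_Jf$. Since $\#V\le CL^d$, we obtain
\begin{align*}
|\Phi(P_-f)|&\le CkL^d\,\beta^{(\kappa^2+1)/2}e^{-\beta(r_+-b)/2},\\
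|\Phi(P_+f)|&\le CkL^d\bigl(k+e^{-\beta(a-r_-)/2}\bigr)+o(L^d),\\
|\Phi(P_Jf)|&\le Ck^2\xi L^d+o(L^d).
\end{align*}
For small $k_0$ and large $\beta_1$, the first two lines add up to at most $\frac18ckL^d+o(L^d)$. Comparing with \eqref{signal} and letting $L\to\infty$, we get $\frac18ck\le Ck^2\xi$.
\end{proof}

\begin{corollary}\label{csharp}
Assume {\rm (IND), (DENS), (SUB)} and {\rm (CROSS)}.
\begin{itemize}
\item[{\rm (i)}] If $r_c\le r_1<r_2$, then
\[
\liminf_{\beta\to\infty}\frac1\beta\log\xi_1\bigl((e^{-\beta r_2},e^{-\beta r_1})\bigr)\ge\frac{r_2-r_c}2.
\]
\item[{\rm (ii)}] For all large $\beta$, $\xi_1((0,E))=\infty$ for every $E>0$.
\item[{\rm (iii)}] If $p>2d$, then $\Xi_p(r)\to\infty$ as $r\uparrow r_c$.
\end{itemize}
\end{corollary}

\begin{proof}[{\bf Proof}]
For (i), take $r_\pm=r_c\pm\eps$ and $k^2=e^{-\beta(r_2-r_c-2\eps)}$ in Theorem \ref{tlow}, and let $\eps\downarrow0$. For (ii), let $k\downarrow0$ at fixed $\beta$.

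For (iii), suppose that the increasing function $\Xi_p$ is bounded on $(0,r_c)$. If $2^j\le D_r(0)<2^{j+1}$, there are $x\in\cX\cap\Lambda_1(0)$ and $y\in C_r(x)$ with $|x-y|\ge2^{j-1}$. By (DENS), we then also have $|C_r(x)|\le C2^{jd}$, outside an event of probability at most $\exp(-2^{jd})$. Now \eqref{qr} and Markov's inequality give
\[
\PP\{D_r(0)\ge R\}\le CR^{d-p}\qquad\text{uniformly in }r<r_c.
\]
Let $F_r(u)$ be the event that a path of $\cG_r$ joins $\Lambda_L(u)$ to the complement of $\Lambda_{3L}(u)$. Then $\PP(F_r(u))\le CL^{2d-p}$ for $r<r_c$. For $r<L$ this event depends only on the network in $\Lambda_{5L}(u)$, and by (IND) its probability is continuous in $r$. We can therefore make this probability as small as we please by choosing first $L$ large and then $r$ slightly above $r_c$.

The events $F_r(u)$, $u\in L\ZZ^d$, have a range of dependence that is bounded in units of $L$. Counting paths on $L\ZZ^d$ now shows that $D_r(0)$ has an exponential tail for some $r>r_c$. This contradicts (CROSS).
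\end{proof}

\section{Applications}

It remains to verify the conditions of Section 2 for concrete networks. In each case (IND) and (DENS) are immediate for a suitable $\kappa$, and (SUB) and (CROSS) are known theorems of percolation theory. Only (WEG) requires an argument.

\subsection{Random springs}
This is the model of \cite{aoi,akvoi} described in the introduction.
\begin{enumerate}
\item The vertices form a Poisson process of intensity $\rho$ in $\RR^d$, $d\ge2$.
\item $H^{\rm S}$ is the Laplacian with conductances $e^{-|x-y|}$.
\item $r_c$ is the critical value of $r$ for the graph that joins the points of a Poisson process of intensity one whenever their distance is at most $r$.
\end{enumerate}
Dividing all positions by $\beta=\rho^{-1/d}$, we obtain a network of intensity one with $s_x=0$ and $w(x,y)=|x-y|$.

\begin{theorem}\label{tspring}
This network satisfies all five conditions, so all results of Sections {\rm3} and {\rm4} apply. In particular, for $0<r<r_c$ and small $\rho$, the operator $H^{\rm S}$ exhibits exponential and strong dynamical localization in
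\[
\bigl(\exp(-r\rho^{-1/d}),\infty\bigr).
\]
For $r>r_c$, the localization length $\xi_1$ of this interval is at least
\[
\exp\bigl(\tfrac12(r-r_c-o(1))\rho^{-1/d}\bigr)\qquad\text{as }\rho\to0.
\]
\end{theorem}

\begin{proof}[{\bf Proof}]
The graph $\cG_r$ is a Poisson Boolean model with constant radius. In its subcritical phase, the probability that a typical point is connected to distance $R$ decays exponentially in $R$ \cite{mr,fm1}. This gives (SUB). In its supercritical phase, a cube of side $L$ has at least $cL^{d-1}$ vertex-disjoint left-right crossings with probability tending to one \cite{fm2}. This gives (CROSS).

To prove (WEG) we average over the radial direction of the space of configurations. Radial averaging was used for coupling constants by Klopp \cite{kl}. Let $\Lambda=\Lambda_L(0)$ and condition on $N=\#X_\Lambda\ge2$; for smaller $N$ there is no positive eigenvalue. The positions $x_1,\dots,x_N$ are independent and uniform in $\Lambda$. Write
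\[
x_i=\tau\hat x_i,\qquad \tau=\frac2L\max_i|x_i|_\infty.
\]
Then $\tau$ is independent of $(\hat x_i)$ and has density $dN\tau^{dN-1}\le dN$ on $[0,1]$.

Fix $(\hat x_i)$ and suppose that all distances $|\hat x_i-\hat x_l|$, $i\ne l$, are at least $q$. When $\tau$ increases to $\tau'$, every conductance is multiplied by a factor of at most $e^{-\beta q(\tau'-\tau)}$. Since $H_\Lambda$ is a sum of non-negative terms, one for each conductance,
\[
H_\Lambda(\tau')\le e^{-\beta q(\tau'-\tau)}H_\Lambda(\tau).
\]
By the min-max principle, the same inequality holds for each of the $N$ ordered eigenvalues. Each of them thus lies in $[Ee^{-\eps},Ee^\eps]$ only for $\tau$ in a set of diameter at most $2\eps/(\beta q)$.

Let $n=\EE\{N\}$. Since $|\hat x_i-\hat x_l|\ge|x_i-x_l|$, the separation assumption fails with probability at most $Cn^2q^d$. The choice $q=\eps^{1/2}$ gives
\begin{equation}\label{wegner}
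\PP\{\sigma(H_\Lambda)\cap[Ee^{-\eps},Ee^{\eps}]\ne\emptyset\}\le\frac{2d\eps}{\beta q}\EE\{N^2\}+Cn^2q^d\le C(1+n)^2\eps^{1/2}.
\end{equation}
Here $n=L^d$, and (WEG) follows.
\end{proof}

\subsection{Variable range hopping}
In the next model the density is fixed, and strong disorder arises from a low temperature $T$.
\begin{enumerate}
\item The vertices form a Poisson process of intensity $\rho>0$ in $\RR^d$, $d\ge2$.
\item They carry independent energies $\mathcal E_x$ whose density is proportional to $|\mathcal E|^a$, $a\ge0$, either on $[0,1]$ or on $[-1,1]$.
\item $H^{\rm MA}$ is the Laplacian with the Miller--Abrahams conductances
\[
\exp\bigl(-|x-y|-T^{-1}g(\mathcal E_x,\mathcal E_y)\bigr),\qquad g(s,t)=\tfrac12\bigl(|s|+|t|+|s-t|\bigr).
\]
\item $\lambda_c\in(0,\infty)$ is the critical intensity of the graph that joins $x$ and $y$ whenever $|x-y|+g(\mathcal E_x,\mathcal E_y)\le1$.
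\end{enumerate}
The eigenvalues of $H^{\rm MA}$ are the relaxation rates of Mott's random walk. Put
\[
\beta=T^{-\frac{1+a}{d+1+a}},\qquad r_c=(\lambda_c/\rho)^{\frac1{d+1+a}}.
\]
Divide the positions by $\beta$ and the energies by $\beta T$. The result is a Poisson process whose intensity $\mathrm{const}\cdot|\mathcal E|^a\,dx\,d\mathcal E$ does not depend on $T$, restricted to $|\mathcal E|\le t_\beta=\beta^{d/(1+a)}$. We take $\cX$ to be the unrestricted process, with
\[
s_x=|\mathcal E_x|,\qquad w(x,y)=|x-y|+g(\mathcal E_x,\mathcal E_y).
\]
Since $g(s,t)\ge\max\{|s|,|t|\}$, condition \eqref{cost} holds.

\begin{theorem}\label{tmott}
The results of Section {\rm3} apply to this network. In particular, for $0<r<r_c$ and small $T$, the operator $H^{\rm MA}$ exhibits exponential and strong dynamical localization at all rates above
\[
\exp\Big(-r\,T^{-\frac{1+a}{d+1+a}}\Big).
\]
For energies in $[0,1]$ the results of Section {\rm4} apply as well.
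\end{theorem}

\begin{proof}[{\bf Proof}]
After conditioning on the energies too, the proof of \eqref{wegner} is unchanged. Now $n=\rho\beta^dL^d$, so (WEG) holds.

Vertices of height greater than $r$ are isolated in $\cG_r$. Remove them and divide positions and energies by $r$. This turns $\cG_r$ into the graph in item (4), at intensity $\rho r^{d+1+a}$. For that graph, connection probabilities decay exponentially below $\lambda_c$ \cite{fm1}, which gives (SUB). For non-negative energies and intensities above $\lambda_c$, the bound on vertex-disjoint crossings quoted in the preceding proof also holds \cite{fm2}, which gives (CROSS).
\end{proof}

For $a=0$ the threshold has Mott's form $\exp(-(T_0/T)^{1/(d+1)})$ with $T_0=\lambda_c/\rho$. This is the constant that \cite{ahl} assigns to the conductivity. For energies of both signs, (CROSS) is the only further input that Section 4 requires.

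\subsection{Random conductances on the lattice}
The last model is the usual setting of critical path analysis.
\begin{enumerate}
\item The nearest neighbor edges $e$ of $\ZZ^d$, $d\ge2$, carry independent variables $U_e$, uniform on $[0,1]$.
\item $H^{\rm C}$ is the Laplacian on $\ZZ^d$ with conductances $e^{-\beta U_e}$.
\item $p_c$ is the threshold of Bernoulli bond percolation on $\ZZ^d$.
\end{enumerate}

\begin{theorem}\label{tlattice}
For $0<r<p_c$ and large $\beta$, the operator $H^{\rm C}$ exhibits exponential and strong dynamical localization in $(e^{-\beta r},\infty)$, and the localization length $\xi_1$ of this interval has a finite limit as $\beta\to\infty$. For $r>p_c$ it is at least $\exp(\frac12(r-p_c-o(1))\beta)$.
\end{theorem}

\begin{proof}[{\bf Proof}]
Put $s_x=0$, $w(e)=1+U_e$ for neighbors, and $w=\infty$ for all other pairs. Then $H=e^{-\beta}H^{\rm C}$ and $r_c=1+p_c$. Below $p_c$ the cluster radius has an exponential tail \cite[Theorem 5.4]{g}. Above $p_c$, a cube of side $L$ has at least $cL^{d-1}$ edge-disjoint open left-right crossings with probability tending to one \cite[Theorem 7.68 and Lemma 11.22]{g}. These facts give (SUB) and (CROSS).

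For (WEG), let $M\le dL^d$ be the number of edges in the cube, and write $U_e=\tau\hat U_e$ with $\tau=\max_eU_e$. Then $\tau$ is independent of $(\hat U_e)$ and has density at most $M$. Moreover $\min_e\hat U_e\ge q$ outside an event of probability at most $Mq$. The argument leading to \eqref{wegner} now gives the bound $CL^{2d}\eps^{1/2}$. The assertions follow from Theorem \ref{tloc} and Corollaries \ref{cdyn}, \ref{clim} and \ref{csharp}.
\end{proof}

\end{document}
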